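# Synthetic Control with Noisy Controls: Sharp Identification and Optimal Inference without Knowing the Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

The synthetic control method is usually justified by a factor model in which the treated unit's signal is a convex combination of the controls' signals. However, the controls are observed with noise, so the weights that fit the data differ from those the model requires. Existing remedies restrict the factors, designate proxies, or introduce a sensitivity parameter. We determine what can be learned without any of these. Under a weak exogeneity condition on the shocks, the sharp identified set of weights is an explicit polytope, and two linear programs give sharp bounds on the effect. Under the classical condition of uncorrelated shocks, the problem becomes Frisch's errors-in-variables problem on the simplex. We prove that its solution set can project onto any compact semialgebraic set, and that deciding point identification is NP-hard. With $N$ controls and pervasive factors, the two sets of bounds nevertheless agree to first order, and we find their limit at scale $1/N$. Finally, we construct a confidence interval with finite-sample coverage under Gaussian shocks and arbitrary factors. With pervasive factors its length is of order $1/N+\sqrt{\log N/\min\{T_0,T_1\}}$, and neither term can be removed in general.

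## 1 Introduction

The synthetic control (SC) method (Abadie and Gardeazabal, 2003; Abadie et al., 2010) predicts a treated unit's untreated outcome by a weighted average of controls. Its standard justification writes each outcome as a signal, driven by latent factors, plus a shock. Weights that reproduce the treated unit's *signal* remain valid however the factors move after treatment. Two obstacles prevent us from reading these weights off the data.

- **Noisy controls:** Least squares trades the fit of the signal against the variance of the shocks. With a fixed number of controls, the resulting bias persists in arbitrarily long panels (Ferman and Pinto, 2021).
- **Unknown factors:** Correcting the bias requires separating signal from noise. The number of factors and their strengths are unknown, and some factors may be inactive until treatment begins.

Koo and Guo (2025) respond to uncertain weights by reporting conclusions that hold over a class of weights. The radius of their class is chosen by the analyst, and their guarantee for the true effect requires the class to contain the true weight. This leaves open a basic question: *which weights, and which effects, are actually compatible with the data under the factor model?*

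### 1.1 Our Results and Contributions

We answer this question with no restriction on the number or strength of the factors, and with unknown, unit-specific shock variances.

1. **Sharp bounds without tuning.** Under a weak exogeneity condition, the compatible weights form a polytope determined by the pre-treatment covariance matrix (Theorem 1). The result holds for every number of controls.
2. **Universality of the classical model.** If the shocks are uncorrelated with each other and with all signals, the identified set can be arbitrarily complicated. Deciding whether the effect is point identified is hard for the existential theory of the reals, even when all correlations are near one (Theorem 2).
3. **The exact cost of noisy controls.** With many controls, the polytope gives the sharp classical bounds to first order. Their width is $O(1/N)$, with an explicit limit (Theorem 3).
4. **Optimal inference.** Two linear programs give a confidence interval (CI) that is valid in finite samples, even when the controls outnumber the periods (Theorem 4). With pervasive factors and partial identification, its length has the optimal order. In long panels it also has the optimal constant (Theorems 5 and 6).

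### 1.2 Other Related Works

**SC under factor models.** Ferman (2021), Arkhangelsky et al. (2021) and Hirshberg (2021) obtain consistency or normality as the number of controls grows, under conditions on the factor structure and the dispersion of the weights. Shi et al. (2021) obtain point identification from proxies designated in advance. We impose neither kind of condition for validity.

**Sensitivity analysis and partial identification.** Ferguson and Ross (2020), Koo and Guo (2025) and Spruk (2026) work with a specified or placebo-calibrated bound on misspecification. Liu (2025) derives sharp linear programming bounds from unit means that can be estimated consistently from micro data. In our setting, the noise in each control does not vanish. Bai et al. (2026) and Budanova and Mbakop (2026) study inference for general estimated linear systems. Our inference results use the particular structure of the SC program.

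**Errors in variables.** Describing the regression vectors compatible with uncorrelated measurement errors is a problem of Frisch (1934), emphasized by Kalman (1982) and surveyed by Ning et al. (2015). The set is a polytope when all elementary regressions lie in one orthant, and is otherwise unbounded (Klepper and Leamer, 1984). Anderson et al. (1996) showed that it can have a curved boundary. Theorem 2 shows that, up to projection, every semialgebraic shape occurs. This is a universality theorem in the sense of Mnëv (1988), and its proof uses the inversion systems of Abrahamsen et al. (2022). The different problem of minimizing the rank is studied by Tunçel et al. (2022).

Several of our ingredients are classical. Bounding a shock variance by a residual variance goes back to Guttman (1953). Bekker et al. (1987) bound coefficients given prior bounds on error variances. Eliminating interval-valued coefficients by linear inequalities is due to Oettli and Prager (1964), and related moment constraints appear in Rosenbaum and Tsybakov (2010).

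**Notation.** Let $\Delta^N$ be the probability simplex in $\mathbb R^N$, and let $\operatorname{osc}(x)=\max_jx_j-\min_jx_j$. For $I\subset\mathbb R$, $|I|$ is the length of its convex hull. The symbol $\preceq$ denotes the semidefinite order, $\operatorname{ri}$ the relative interior, and $\|\cdot\|_{\max}$ the largest absolute entry. We write $z_q$ for the upper $q$ quantile of $\mathcal N(0,1)$ and $\chi^2_n(q)$ for the lower $q$ quantile of $\chi^2_n$.

## 2 Synthetic Control with Noisy Controls: Assumptions and Challenges

Unit $0$ is untreated for $T_0$ periods and then treated for $T_1$ periods. Units $1,\dots,N$, with $N\ge2$, are controls. Let $Z_t=(Z_{0,t},X_t^\top)^\top$ collect the untreated potential outcomes. Let $Y_t$ be the observed outcome of unit $0$, so that $Y_t=Z_{0,t}$ for $t\le T_0$. The target is
$$\bar\tau=T_1^{-1}\sum_{t>T_0}\mathbb E[Y_t-Z_{0,t}].$$

### 2.1 Identification Assumptions

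We assume that, for all $j$ and $t$,
$$Z_{j,t}=a_j+L_{j,t}+\varepsilon_{j,t},\qquad \mathbb E\varepsilon_{j,t}=0,\qquad L_{0,t}=\sum_{j=1}^N\beta^*_jL_{j,t},\qquad \beta^*\in\Delta^N. \tag{1}$$
The intercepts $a_j$ are unknown and the signals $L_{j,t}$ are otherwise unrestricted. Thus (1) covers linear and nonlinear factor models of any dimension.

For identification, suppose that for $t\le T_0$ the vector $Z_t$ has constant mean $m$ and constant covariance
$$S=\begin{pmatrix}s&\gamma^\top\\ \gamma&\Sigma\end{pmatrix}\succ0 .$$
Let $(\mu_Y,\mu^\top)^\top=T_1^{-1}\sum_{t>T_0}\mathbb E(Y_t,X_t^\top)^\top-m$. Then (1) gives
$$\bar\tau=\tau(\beta^*),\qquad\text{where}\quad \tau(\beta)=\mu_Y-\mu^\top\beta .$$

We consider two conditions on the shocks for $t\le T_0$.

- **(W) Weak exogeneity.** $\operatorname{Cov}(\varepsilon_{j,t},Z_{k,t})=0$ for $k\ne j$, and $\operatorname{Cov}(\varepsilon_{j,t},L_{j,t})\ge0$.
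- **(C) Classical shocks.** $\operatorname{Cov}(\varepsilon_t)=\operatorname{diag}(\sigma_0^2,\dots,\sigma_N^2)$ and $\operatorname{Cov}(\varepsilon_t,L_t)=0$.

Condition (C) implies (W). Neither restricts serial dependence.

Let $\Omega_W$ be the set of $\beta$ for which some model satisfying (1) and (W), with $\beta^*=\beta$, generates the law of the observed data. Define $\Omega_C$ likewise. The identified sets for the effect are $I_W=\tau(\Omega_W)$ and $I_C=\tau(\Omega_C)$.

### 2.2 Identification Challenges: Non-uniqueness and Weight Shift

Under (C),
$$(\Sigma\beta^*-\gamma)_j=\sigma_j^2\beta_j^*. \tag{2}$$
The true weights therefore violate the least-squares moment condition by an unknown amount. Moreover, the regression coefficients $\Sigma^{-1}\gamma$ depend on the covariance of the factors, so they can shift when the factors change. Non-uniqueness and weight shift, the two difficulties stressed by Koo and Guo (2025), both arise within model (1).

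Their uncertainty class, written with centered moments, is
$$\Omega(\lambda)=\{\beta\in\Delta^N:\|\Sigma\beta-\gamma\|_\infty\le\lambda\}.$$
Equation (2) contains more information than any choice of $\lambda$. Each discrepancy has a known sign and is proportional to the corresponding weight.

## 3 Sharp Identification under Weight Uncertainty

### 3.1 An Uncertainty Class Determined by the Data

Let $\bar d_j=1/(S^{-1})_{jj}$. This is the residual variance from regressing unit $j$ on all other units.

**Theorem 1.** *The identified set under (W) is the polytope*
$$\Omega_W=\Big\{\beta\in\Delta^N:\ \ 0\le(\Sigma\beta-\gamma)_j\le\bar d_j\beta_j\ \ (1\le j\le N),\quad 0\le s-\gamma^\top\beta\le\bar d_0\Big\}.$$
*Hence, when nonempty, $I_W$ is an interval whose endpoints solve two linear programs.*

An empty polytope refutes the model. Otherwise, the point of $I_W$ closest to zero is the weight-robust treatment effect of Koo and Guo (2025) for this class. It has the sign of $\bar\tau$ whenever it is nonzero, and its magnitude is at most $|\bar\tau|$. By sharpness, no larger magnitude can be certified under (W).

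The next bound explains why the polytope is informative.

**Proposition 1.** *For every $q\in\mathbb R^N$,*
$$|I_W|\le\operatorname{osc}(\mu-\Sigma q)+2\max_{j\ge1}\bar d_j|q_j|.$$
*If (C) holds and $\mu=\Gamma q$, where $\Gamma$ is the pre-treatment covariance of the controls' signals, then $|I_W|\le4\max_{j\ge1}\bar d_j|q_j|$.*

A post-treatment shift along pervasive factors corresponds to $\|q\|_\infty=O(1/N)$. The rank of $\Gamma$ plays no role.

**Remark 1 (Dependent shocks).** Replace the first part of (W) by $c_j:=\operatorname{Cov}(Z_t,\varepsilon_{j,t})\in\mathcal A_j$, for known closed convex sets $\mathcal A_j$. Put
$$\mathcal E_j=\{c\in\mathcal A_j:c^\top S^{-1}c\le e_j^\top c\},$$
where $e_j$ is the $j$th coordinate vector. The identified set is then the convex set
$$\Big\{\beta\in\Delta^N:\ S(1,-\beta^\top)^\top\in\mathcal E_0-\sum_{j\ge1}\beta_j\mathcal E_j\Big\}.$$
This covers known spatial neighborhoods. It also covers dependence of unknown pattern, through $\mathcal A_j=\{c:\|c\|_1\le\kappa\, e_j^\top c\}$. In that case, the effect interval has length at most $\operatorname{osc}(\mu-\Sigma q)+4\kappa\|q\|_\infty\max_jS_{jj}$.

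### 3.2 Identification under Classical Shocks

Let $\bar D=\operatorname{diag}(\bar d_0,\dots,\bar d_N)$ and $h=1-\lambda_{\min}(\bar D^{-1/2}S\bar D^{-1/2})\in[0,1)$. Part (a) below is Frisch's formulation, restricted to the simplex.

**Proposition 2.**

*(a) $\Omega_C=\{\beta\in\Delta^N:\gamma^\top\beta\le s,\ (\Sigma-D)\beta=\gamma\text{ for some diagonal }0\preceq D\preceq\Sigma\}$, and $\Omega_C\subseteq\Omega_W$.*

*(b) Every $\beta\in\Omega_W$ is generated by a model with $\operatorname{Cov}(\varepsilon_t,L_t)=0$ and $(1-h)\tilde D\preceq\operatorname{Cov}(\varepsilon_t)\preceq\tilde D$, for some diagonal $\tilde D$. If (C) holds, then $h\le\max_j(1-\sigma_j^2/\bar d_j)$.*

Thus any improvement on the polytope depends on the shock covariance being diagonal to within the observable tolerance $h$. One might still hope to compute $\Omega_C$ exactly. The next theorem is a strong obstruction. Recall that $\exists\mathbb R$ is the complexity class of deciding real polynomial systems, and that it contains NP.

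**Theorem 2.** *Fix $\rho<1$. Both statements hold with all pairwise correlations in $S$ exceeding $\rho$.*

*(a) For every nonempty compact semialgebraic set $U\subset\mathbb R^k$, there is an $S\succ0$ such that the projection of $\Omega_C$ onto its first $k$ coordinates is a translated and rescaled copy of $U$. In particular, $I_C$ can be any nonempty finite union of compact intervals.*

*(b) Given rational $(S,\mu_Y,\mu)$, it is $\exists\mathbb R$-hard to distinguish $I_C=\{1\}$ from $I_C=\{0,1\}$.*

Unless P = NP, no polynomial-time algorithm can therefore decide point identification under (C). Nor can one approximate $|I_C|$, or the point of $I_C$ closest to zero, within any factor.

### 3.3 Sharp Bounds with Many Controls

We next evaluate both identified sets when the data come from a conventional factor model. The following assumption describes the data only. It is not used in defining $I_W$ or $I_C$.

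**Assumption 1.**

- Condition (C) holds with $L_{j,t}=\ell_j^\top F_t$ and $F_t\in\mathbb R^r$, for fixed $r$.
- Before treatment, $F_t$ has mean zero and identity covariance. Its average post-treatment mean is $f$.
- The pairs $(\ell_j,\sigma_j^2)$, $j\ge1$, are i.i.d. with compact support in $\mathbb R^r\times(0,\infty)$, and $\mathbb E\ell\ell^\top\succ0$.
- We have $\sigma_0^2>0$ and $\ell_0\in\operatorname{ri}H$, where $H$ is the convex hull of the support of $\ell$.

We condition on the pairs $(\ell_j,\sigma_j^2)$. All statements hold for almost every draw and all large $N$.

Let $V$ be the linear space parallel to the affine hull of $H$. Let $p$ be the point of that affine hull closest to the origin. Write $\tilde x=(1,x^\top)^\top$, and set
$$K=\{t\tilde x:t\ge0,\ x\in H\},\qquad M=\mathbb E[\tilde\ell\,\ell^\top/\sigma^2],$$
$$\Theta=\{\theta\in V:\ x^\top\theta\ge0\text{ for all }x\in H,\quad\tilde\ell_0-M\theta\in K\},\qquad J=\{f^\top\theta:\theta\in\Theta\}.$$

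**Theorem 3.** *Under Assumption 1, $J$ is a compact interval, and the following hold.*

*(a) Both $N(I_C-\bar\tau)$ and $N(I_W-\bar\tau)$ converge to $J$ in Hausdorff distance.*

*(b) If $p\notin H$, then $|J|>0$ unless $f\perp V$.*

*(c) If $p\in\operatorname{ri}H$, then $I_C=\{\bar\tau\}$ for all large $N$.*

The linear programs are thus first-order sharp for the intractable classical problem. The exception $f\perp V$ is the case of parallel trends. Part (b) includes highly correlated controls driven by one factor with varying positive loadings. For example, take unit shock variances, $\ell$ uniform on $[1,2]$, and $\ell_0=3/2$. Then $\Theta=[0,3/5]$.

**Remark 2 (Comparison with a fixed tolerance).** By Carathéodory's theorem, some valid $\beta^*$ has at most $r+1$ nonzero entries. By (2), $\Omega(\lambda)$ contains all valid weights only if $\lambda\ge\min_j\sigma_j^2/(r+1)$. Such a tolerance admits dispersed weights whose loading error stays bounded away from zero. Unless $f\perp V$, the resulting effect interval does not shrink as $N$ grows, whereas $|I_W|=O(1/N)$.

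## 4 Inference Procedure

Let $n=T_0-1\ge1$. Let $\widehat S$, with blocks $\widehat s,\widehat\gamma,\widehat\Sigma$, be the pre-treatment sample covariance with divisor $n$. Let $(\widehat\mu_Y,\widehat\mu)$ be the post-treatment sample means minus the pre-treatment sample means. Put $\widehat\tau(\beta)=\widehat\mu_Y-\widehat\mu^\top\beta$. Fix $\alpha\in(0,1/2)$ and set $\alpha'=\alpha/\{4(N+1)\}$.

**Step 1: Bounding the shock variances.** Regress the pre-treatment outcomes of unit $j$ on a constant and $\nu$ series computed from the other units' pre-treatment outcomes. If $n\ge2N$, use all $\nu=N$ other units. Otherwise use any fixed $\nu\le n/2$, for example $\nu=0$ or a few principal components. With $R_j$ the residual sum of squares, define
$$\bar\xi=\max\Big\{1,\frac{\chi^2_n(1-\alpha/4)}n\Big\},\qquad \widehat d_j=\frac{\bar\xi R_j}{\chi^2_{n-\nu}(\alpha')},\qquad \widehat\omega^2=\widehat d_0+\max_{j\ge1}\widehat d_j .$$

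**Step 2: Solving two linear programs.** Put
$$\rho_j=z_{\alpha'/2}\,\widehat\omega\,\frac{\widehat S_{jj}^{1/2}+\widehat d_j^{1/2}}{\sqrt n},\qquad \delta=z_{\alpha/8}\,\widehat\omega\sqrt{\frac1{T_0}+\frac1{T_1}},$$
$$\widehat\Omega=\Big\{\beta\in\Delta^N:\ -\rho_j\le(\widehat\Sigma\beta-\widehat\gamma)_j\le\widehat d_j\beta_j+\rho_j\ \ (j\ge1),\quad-\rho_0\le\widehat s-\widehat\gamma^\top\beta\le\widehat d_0+\rho_0\Big\}.$$
Report
$$\mathrm{CI}_\alpha=\Big[\min_{\beta\in\widehat\Omega}\widehat\tau(\beta)-\delta,\ \ \max_{\beta\in\widehat\Omega}\widehat\tau(\beta)+\delta\Big].$$
If $\widehat\Omega$ is empty, report the empty set, whose length is zero.

## 5 Theoretical Justification

Let $\mathcal P$ be the class of models satisfying (1) in which the effects $Y_t-Z_{0,t}$ are nonrandom and the shocks are $\varepsilon_{j,t}\sim\mathcal N(0,\sigma_j^2)$, with $\sigma_j\ge0$. The shocks are independent across units and periods, and independent of the signals. The signals are arbitrary, so trends and unit roots are allowed.

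**Theorem 4.** *For all $N$, $T_0\ge2$ and $T_1\ge1$, we have $\inf_{P\in\mathcal P}P(\bar\tau\in\mathrm{CI}_\alpha)\ge1-\alpha$.*

**Remark 3 (Dependent or non-Gaussian data).** Suppose only (W) holds. Suppose also that, with probability at least $1-\alpha$,
$$\|\widehat S-S\|_{\max}\le\rho\quad\text{and}\quad|\widehat\mu_Y-\mu_Y|+\|\widehat\mu-\mu\|_\infty\le\delta .$$
Use this $\delta$ in Step 2, with $\rho_j=2\rho$ and $\widehat d_j=\widehat S_{jj}+\rho$. Since $\bar d_j\le S_{jj}$, on that event $\Omega_W\subseteq\widehat\Omega$, and the CI contains all of $I_W$.

We now study length. Write $T_*=\min\{T_0,T_1\}$. Let $P_N\in\mathcal P$ be the model of Assumption 1 with a constant effect and independent Gaussian factors. These have law $\mathcal N(0,\mathbf I)$ before treatment and $\mathcal N(f,\mathbf I)$ after it.

**Theorem 5.** *There is a constant $C=C(\alpha)$ such that the following hold when $T_0\ge C\log N$.*

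*(a) Suppose the observed vectors are Gaussian, independent over time, and identically distributed before treatment, with all variances at most $\bar s$. With probability at least $1-1/N$,*
$$|\mathrm{CI}_\alpha|\le\inf_{q}\Big\{\operatorname{osc}(\mu-\Sigma q)+C\bar s\|q\|_\infty+C\bar s\|q\|_1\sqrt{\tfrac{\log N}{T_0}}\Big\}+C\sqrt{\tfrac{\bar s\log N}{T_*}} .$$

*(b) Under $P_N$, with probability at least $1-1/N$,*
$$|\mathrm{CI}_\alpha|\le C'\Big(\frac1N+\sqrt{\frac{\log N}{T_*}}\Big),$$
*where $C'$ does not depend on $N$, $T_0$ or $T_1$.*

*(c) Under $P_N$, if $N\to\infty$ and $T_*/(N^2\log N)\to\infty$, then $N|\mathrm{CI}_\alpha|\le|J|+o_p(1)$.*

Part (a) places no restriction on the rank of the signal. The next theorem matches (b) and (c) at each model $P_N$ separately.

**Theorem 6.** *There is a constant $c>0$, depending only on the quantities in Assumption 1, with the following property. Every interval $\mathrm{CI}$ with coverage at least $1-\alpha$ throughout $\mathcal P$ satisfies*
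$$P_N\left(|\mathrm{CI}|\ge\max\Big\{\frac{|J|-o(1)}N,\ c\sqrt{\frac{\log N}{T_*}}\Big\}\right)\ge1-2\alpha-o(1).$$
*The $o(1)$ terms vanish as $N\to\infty$, uniformly in $T_0$, $T_1$ and the procedure.*

When $|J|>0$, the optimal length is therefore of order $1/N+\sqrt{\log N/T_*}$. The first term comes from confusing signal with noise. The logarithm comes from factors that affect a few units only after treatment. The lower bound applies also to procedures that exploit (C), normality and unlimited computation.

## 6 Conclusion and Discussion

The convex hull condition, together with weak exogeneity, determines an uncertainty class for SC without a tolerance parameter or knowledge of the factors. This class is sharp and easy to compute. Exact identification under classical shocks is intractable, but under Assumption 1 it gives no first-order gain.

The results have limits. The convex hull condition is assumed to hold exactly. Sharpness is relative to the stated assumptions, and full independence with non-Gaussian factors can identify more (Ben-Moshe, 2021). The finite-sample calibration uses Gaussian shocks and union bounds, so it may be wide in short panels, and we have not studied it numerically. Finally, we prove optimality for pervasive factors and do not claim it for weak ones.

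## Appendix A Proofs of Theorems and Propositions

Throughout, $v=(1,-\beta^\top)^\top$. Thus $\|v\|_1=2$, $(Sv)_0=s-\gamma^\top\beta$, and $(Sv)_j=-(\Sigma\beta-\gamma)_j$ for $j\ge1$.

### A.1 Proof of Theorem 1 and Remark 1

We first prove the characterization in Remark 1.

*Necessity.* Suppose the model holds with weight $\beta$, and fix $t\le T_0$. Since $v^\top L_t=0$, the variables $v^\top Z_t$ and $v^\top\varepsilon_t$ differ by a constant. Taking covariances with $Z_t$ gives $Sv=\sum_jv_jc_j$. The linear projection of $\varepsilon_{j,t}$ on $Z_t$ has variance $c_j^\top S^{-1}c_j$, so
$$c_j^\top S^{-1}c_j\le\operatorname{Var}(\varepsilon_{j,t})\le\operatorname{Var}(\varepsilon_{j,t})+\operatorname{Cov}(\varepsilon_{j,t},L_{j,t})=e_j^\top c_j .$$
Hence $c_j\in\mathcal E_j$.

*Sufficiency.* Suppose $Sv=\sum_jv_jc_j$ with $c_j\in\mathcal E_j$. For $t\le T_0$, define
$$a=m,\qquad \varepsilon_{j,t}=c_j^\top S^{-1}(Z_t-m),\qquad L_t=Z_t-m-\varepsilon_t .$$
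Then $\operatorname{Cov}(Z_t,\varepsilon_{j,t})=c_j$ and $\operatorname{Cov}(\varepsilon_{j,t},L_{j,t})=e_j^\top c_j-c_j^\top S^{-1}c_j\ge0$. Also $v^\top\varepsilon_t=v^\top(Z_t-m)$, so $v^\top L_t=0$.

For $t>T_0$, put $\varepsilon_t=0$ and $L_{j,t}=Z_{j,t}-m_j$ for $j\ge1$. Define the unobserved outcome by $Z_{0,t}=m_0+\sum_j\beta_jL_{j,t}$. This model satisfies (1), leaves the observed data unchanged, and has effect $\tau(\beta)$.

The identified set is convex because $x\mathcal E_j+y\mathcal E_j=(x+y)\mathcal E_j$ for $x,y\ge0$.

*Theorem 1.* Under (W), $c_j=d_je_j$ for a scalar $d_j$. The condition $c_j\in\mathcal E_j$ reads $d_j^2/\bar d_j\le d_j$, that is, $0\le d_j\le\bar d_j$. Eliminating $d_j$ from $(Sv)_j=d_jv_j$ gives the stated inequalities. ∎

### A.2 Proof of Proposition 1

For symmetric $Q$, vectors $g,u,q\in\mathbb R^N$, and $\beta,\beta'\in\Delta^N$,
$$u^\top(\beta-\beta')=(u-Qq)^\top(\beta-\beta')+q^\top(Q\beta-g)-q^\top(Q\beta'-g). \tag{3}$$
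The first term is at most $\operatorname{osc}(u-Qq)$ in absolute value. Suppose both weights satisfy $|(Q\beta-g)_j|\le d_j\beta_j+\rho_j$ for all $j$. Then
$$|u^\top(\beta-\beta')|\le\operatorname{osc}(u-Qq)+2\max_jd_j|q_j|+2\sum_j\rho_j|q_j|. \tag{4}$$
The first claim follows with $(Q,g,u,d,\rho)=(\Sigma,\gamma,\mu,\bar d,0)$.

For the second claim, $(\mu-\Sigma q)_j=-\sigma_j^2q_j$. Also $\sigma_j^2\le\bar d_j$, by the necessity argument of Section A.1.

For the width bound in Remark 1, Cauchy–Schwarz gives
$$(e_j^\top c_j)^2\le S_{jj}\,c_j^\top S^{-1}c_j\le S_{jj}\,e_j^\top c_j .$$
So $\|c_j\|_1\le\kappa S_{jj}$, and hence $\|Sv\|_1\le2\kappa\max_jS_{jj}$. Now apply (3). ∎

### A.3 Proof of Proposition 2

Suppose $0\preceq E\preceq S$ and $Ev=Sv$. Then $E-ES^{-1}E\succeq0$. For $t\le T_0$, let
$$\varepsilon_t=ES^{-1}(Z_t-m)+\eta_t,\qquad L_t=Z_t-m-\varepsilon_t,$$
where $\eta_t\sim\mathcal N(0,E-ES^{-1}E)$ is independent of the data. We have $\operatorname{Cov}(\varepsilon_t)=E$, $\operatorname{Cov}(\varepsilon_t,L_t)=0$ and $\operatorname{Cov}(L_t)=S-E$. Hence $v^\top L_t=0$ almost surely. Complete the model after treatment as in Section A.1.

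Conversely, if $\operatorname{Cov}(\varepsilon_t,L_t)=0$ in a model with weight $\beta$, then $E=\operatorname{Cov}(\varepsilon_t)$ satisfies $0\preceq E\preceq S$ and $Ev=Sv$.

(a) Take $E=d_0\oplus D$ diagonal. The equation $Ev=Sv$ says that $d_0=s-\gamma^\top\beta$ and $(\Sigma-D)\beta=\gamma$. Every vector can be written as $x_0v+(0,x^\top)^\top$. When $Ev=Sv$, the quadratic form of $S-E$ at this vector equals $x^\top(\Sigma-D)x$. Thus $E\preceq S$ if and only if $D\preceq\Sigma$. The inclusion holds because (C) implies (W).

(b) By Theorem 1, $Sv=\tilde Dv$ for a diagonal $0\preceq\tilde D\preceq\bar D$. The matrix $A=S^{-1/2}\tilde DS^{-1/2}$ has eigenvalues in $[0,(1-h)^{-1}]$, and it fixes $S^{1/2}v$. Obtain $A'$ from $A$ by replacing every eigenvalue above one by one. Then $(1-h)A\preceq A'\preceq A$, $A'\preceq\mathbf I$, and $A'$ fixes $S^{1/2}v$. Take $E=S^{1/2}A'S^{1/2}$.

The bound on $h$ follows from $S\succeq\operatorname{diag}(\sigma_0^2,\dots,\sigma_N^2)$. ∎

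### A.4 Proof of Theorem 2

For $B\succ0$ and a vector $c$, define
$$G(B,c)=\{x\ge0:(B-D)x=c\text{ for some diagonal }0\preceq D\preceq B\}.$$
Block-diagonal matrices give Cartesian products of such sets. Also $G(B,\epsilon c)=\epsilon G(B,c)$ for $\epsilon>0$, and $G(1,0)=[0,\infty)$.

**Step 1: Linear equations.** Let $A$ have no zero row, and set
$$\Sigma_0=\begin{pmatrix}B+2A^\top A&A^\top&-A^\top\\A&\mathbf I&0\\-A&0&\mathbf I\end{pmatrix},\qquad\gamma_0=\begin{pmatrix}c+2A^\top b\\b\\-b\end{pmatrix}.$$
The Schur complement of the two identity blocks is $B$, so $\Sigma_0\succ0$. We claim that
$$G(\Sigma_0,\gamma_0)=\{(x,0,0):x\in G(B,c),\ Ax=b\}. \tag{5}$$

Take $(x,y^+,y^-)$ in the left side, with diagonal matrix $D\oplus D^+\oplus D^-$. A positive semidefinite matrix with a zero diagonal entry has a zero row. Since $A$ has no zero row, the diagonal entries of $\mathbf I-D^\pm$ are positive. The last two block equations are
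$$(\mathbf I-D^\pm)y^\pm=\mp(Ax-b).$$
Both left sides are nonnegative, so $Ax=b$ and $y^\pm=0$. The first block equation becomes $(B-D)x=c$.

Replacing $D^\pm$ by zero preserves semidefiniteness, and the Schur complement then gives $D\preceq B$. For the reverse inclusion, take $D^\pm=0$. This proves (5).

**Step 2: The simplex and high correlation.** Put $s_0=1+\|\gamma_0\|_\infty+\gamma_0^\top\Sigma_0^{-1}\gamma_0$. Let $S_0\succ0$ have blocks $s_0,\gamma_0,\Sigma_0$. Add one more control by setting
$$S=(S_0\oplus0)+\kappa\mathbf 1\mathbf 1^\top,\qquad\kappa>0 .$$
Then $S\succ0$. All correlations exceed $\rho$ once $\kappa$ is a large multiple of $\|S_0\|_{\max}$.

For $\beta=(y,\beta_N)\in\Delta^N$, we have $\Sigma\beta-\gamma=(\Sigma_0y-\gamma_0,0)$ and $\gamma^\top\beta\le s$. If $D_0\oplus d_N\preceq\Sigma$ with $d_N\ge0$, testing on vectors $(x,-\mathbf 1^\top x)$ gives $D_0\preceq\Sigma_0$. Conversely, $D_0\preceq\Sigma_0$ implies $D_0\oplus0\preceq\Sigma$. By Proposition 2(a),
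$$\Omega_C=\{(y,1-\mathbf 1^\top y):y\in G(\Sigma_0,\gamma_0),\ \mathbf 1^\top y\le1\}.$$
If the set in (5) is bounded, rescaling $(c,b)$ makes the last inequality automatic.

**Step 3: Inversion.** Let
$$B_0=\begin{pmatrix}6&-1&0\\-1&6&-1\\0&-1&6\end{pmatrix},\qquad c_0=(1,0,-1)^\top .$$
For $u,u',x>0$, the equation $(B_0-D)(u,x+1,u')^\top=c_0$ forces the diagonal of $B_0-D$ to be
$$\pi_1=\frac{x+2}u,\qquad\pi_2=\frac{u+u'}{x+1},\qquad\pi_3=\frac x{u'} .$$
We have $D\succeq0$ exactly when all $\pi_i\le6$. We have $D\preceq B_0$ exactly when $\pi_2\ge1/\pi_1+1/\pi_3$. The latter inequality rearranges to
$$ux\ge u'(x+2).$$

Let $x,y\in[1/2,2]$, and consider two substitutions.

- With $(u,u')=(1+2y,\ 1)$, the inequality is $xy\ge1$.
- With $(u,u')=(3x+5-2y,\ 3x-1)$, the inequality is $xy\le1$.

In both cases $u,u'>0$ and all $\pi_i\le6$. Two copies of $G(B_0,c_0)$, joined by linear equations, therefore impose $xy=1$.

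Call an *inversion system* a finite system of linear equations and equations $xy=1$, in variables confined to $[1/2,2]$. The range constraints can be imposed with slack variables in $G(1,0)$. All auxiliary coordinates are affine functions of the original variables, so they are bounded. By Steps 1 and 2, the solution set of any solvable inversion system is, after rescaling, a coordinate projection of some $\Omega_C$.

**Step 4: Polynomial systems.** Consider a system of linear equations, interval constraints and squarings $z'=z^2$, in bounded variables. Represent each variable $z$ by $1+\epsilon z$, with $\epsilon>0$ so small that $|\epsilon z|\le1/2$ for all variables.

An interval constraint is imposed by one more variable, the affine image of that interval onto $[1/2,2]$. A squaring is equivalent to
$$\frac12\Big(\frac1{1+\epsilon z}+\frac1{1-\epsilon z}\Big)(1-\epsilon^2z')=1 .$$
This uses three inversions, and all intermediate values lie in $[1/2,2]$. Products reduce to squares through $4zz'=(z+z')^2-(z-z')^2$. Hence any polynomial system on a box can be encoded as an inversion system.

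**Step 5: Universality.** By the finiteness theorem (Bochnak et al., 1998, Theorem 2.7.2), a closed semialgebraic set is a finite union
$$U=\bigcup_i\{x:g_{il}(x)\ge0\text{ for all }l\}$$
with polynomials $g_{il}$. Choose a box containing $U$, and let $R$ bound all $|g_{il}|$ on it. Then $U$ is the projection of the solution set of
$$\prod_i\sum_l(g_{il}(x)-u_{il})^2=0,\qquad 0\le u_{il}\le R,$$
with $x$ in the box. Steps 3 and 4 prove the first claim of (a). For the second, take $k=1$ and choose $(\mu_Y,\mu)$ so that $\tau(\beta)$ undoes the affine map.

**Step 6: Hardness.** Abrahamsen et al. (2022) prove the following problem $\exists\mathbb R$-complete: decide whether a system of equations $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=1$ has a solution with all variables in $[1/2,2]$.

Given an instance, add a variable $z$ with $z^2=z$, and replace each right side $1$ by $z$. Replace the range constraints by $x_i\in[0,2]$ and $x_i-z/2\in[0,2]$. The point $x=0$, $z=0$ is always a solution. A solution with $z=1$ exists exactly when the original instance is solvable.

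All variables are bounded by an absolute constant, so Steps 1–4 produce a rational $S$ in polynomial time. The variable $z$ is a rational affine function of one weight. Choose $(\mu_Y,\mu)$ so that $\tau(\beta)=1-z$. Then $I_C=\{0,1\}$ if the instance is solvable, and $I_C=\{1\}$ otherwise. ∎

### A.5 Proof of Theorem 3

Work on the probability-one event on which the empirical law of $(\ell_j,\sigma_j^2)$ converges weakly and all draws lie in the support. Put $M_N=N^{-1}\sum_{j\ge1}\tilde\ell_j\ell_j^\top/\sigma_j^2$, so that $M_N\to M$.

For $\beta\in\Delta^N$, let $\theta(\beta)=N(\ell_0-\sum_j\beta_j\ell_j)\in V$. Writing $\theta=\theta(\beta)$, direct calculation gives
$$\tau(\beta)=\bar\tau+\frac{f^\top\theta}N,\qquad(\Sigma\beta-\gamma)_j=\sigma_j^2\beta_j-\frac{\ell_j^\top\theta}N,\qquad s-\gamma^\top\beta=\sigma_0^2+\frac{\ell_0^\top\theta}N. \tag{6}$$

The set $\Theta$ is closed and convex and contains $0$. The first coordinate of its cone constraint gives $\mathbb E[|\ell^\top\theta|/\sigma^2]\le1$. Since $\mathbb E\ell\ell^\top\succ0$, $\Theta$ is bounded. Thus $J$ is a compact interval.

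**Outer bound.** Predicting unit $j$ from the other controls gives
$$\bar d_j\le\sigma_j^2+\ell_j^\top\Big(\mathbf I+\sum_{i\ge1,\,i\ne j}\ell_i\ell_i^\top/\sigma_i^2\Big)^{-1}\ell_j\le\sigma_j^2+\frac bN$$
for a constant $b$. We prove a statement with slack, which Section A.7 also uses. Suppose $N\rho_N\to0$, and a sequence of weights $\beta\in\Delta^N$ satisfies
$$-\rho_N\le(\Sigma\beta-\gamma)_j\le(\sigma_j^2+b/N)\beta_j+\rho_N\qquad(1\le j\le N). \tag{7}$$
We claim that $\theta_N=\theta(\beta)$ is bounded and that all its limit points lie in $\Theta$.

By (6),
$$-b\beta_j-N\rho_N\le\ell_j^\top\theta_N\le N\sigma_j^2\beta_j+N\rho_N .$$
Averaging over $j$ gives
$$N^{-1}\sum_j(\ell_j^\top\theta_N)_+=O(1),\qquad N^{-1}\sum_j(\ell_j^\top\theta_N)_-\to0 .$$
The loadings are bounded and $\mathbb E\ell\ell^\top\succ0$. Hence $N^{-1}\sum_j|\ell_j^\top\theta|\ge c\|\theta\|_2$ for all $\theta$ and large $N$, and $\theta_N$ is bounded.

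Any limit point $\theta$ satisfies $\mathbb E(\ell^\top\theta)_-=0$, so $x^\top\theta\ge0$ on $H$. Next, the numbers $\pi_j=\beta_j-(\ell_j^\top\theta_N-N\rho_N)/(N\sigma_j^2)$ are nonnegative. Therefore
$$K\ni\sum_j\pi_j\tilde\ell_j=\tilde\ell_0-M_N\theta_N+o(1).$$
Since $K$ is closed, $\theta\in\Theta$. This proves the claim. It applies to $\Omega_W$ with $\rho_N=0$.

**Inner bound.** Fix $\theta\in\Theta$ and $\epsilon\in(0,1)$, and let $\theta'=(1-\epsilon)\theta$. Since $\tilde\ell_0\in\operatorname{ri}K$,
$$y=\tilde\ell_0-M\theta'=\epsilon\tilde\ell_0+(1-\epsilon)(\tilde\ell_0-M\theta)\in\operatorname{ri}K .$$
The vectors $y_N=\tilde\ell_0-(0,\theta'^\top/N)^\top-M_N\theta'$ lie in the span of $K$ and converge to $y$.

The cones generated by $\tilde\ell_1,\dots,\tilde\ell_N$ increase with $N$, and their union is dense in $K$. They therefore eventually contain a fixed relative neighborhood of $y$. So for large $N$, we can write $y_N=\sum_j\pi_j\tilde\ell_j$ with $\pi_j\ge0$.

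Set $\beta_j=\pi_j+\ell_j^\top\theta'/(N\sigma_j^2)$. Then $\beta_j\ge\pi_j\ge0$, $\beta\in\Delta^N$ and $\theta(\beta)=\theta'$. By (6),
$$(\Sigma\beta-\gamma)_j=\sigma_j^2\pi_j=d_j\beta_j\quad\text{for some }d_j\in[0,\sigma_j^2].$$
Thus $\operatorname{diag}(d_1,\dots,d_N)\preceq\Sigma$. Also $s-\gamma^\top\beta\ge0$, because $\ell_0\in H$. By Proposition 2(a), $\beta\in\Omega_C$.

Apply this argument to a finite net of $\Theta$, and combine it with the outer bound and $\Omega_C\subseteq\Omega_W$. Both $\theta(\Omega_C)$ and $\theta(\Omega_W)$ converge to $\Theta$ in Hausdorff distance. Part (a) follows from (6).

**Part (b).** We have $p\perp V$, so $x^\top\theta=(x-p)^\top\theta$ for $\theta\in V$. If $p\notin H$, strict separation within the affine hull gives $\theta_1\in V$ with $\min_{x\in H}x^\top\theta_1>0$.

Now $\tilde\ell_0\in\operatorname{ri}K$, and $M$ maps into the span of $K$. For small $t>0$, a neighborhood of $t\theta_1$ in $V$ therefore lies in $\Theta$. Hence $|J|>0$ unless $f\perp V$.

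**Part (c).** For large $N$, there are $r+1$ disjoint groups of controls whose loadings each contain a relative neighborhood of $p$ in their convex hull. Suppose $\beta\in\Omega_C$, with diagonal matrix $D$, has $\theta=\theta(\beta)\ne0$.

Each group contains a control with $\ell_j^\top\theta<0$. For that control, (6) gives $(\sigma_j^2-d_j)\beta_j<0$, so $d_j>\sigma_j^2$. Some nonzero $x$ supported on these $r+1$ controls satisfies $\sum_jx_j\ell_j=0$. Then
$$x^\top(\Sigma-D)x=\sum_j(\sigma_j^2-d_j)x_j^2<0,$$
a contradiction. Thus $\theta(\beta)=0$ and $\tau(\beta)=\bar\tau$. ∎

### A.6 Proof of Theorem 4

Condition on the signals. Let $v$ correspond to $\beta^*$, and put $\omega^2=\sum_jv_j^2\sigma_j^2$.

Multiply each unit's pre-treatment series by an $n\times T_0$ matrix whose rows are orthonormal and orthogonal to the constant. This gives independent Gaussian vectors $W_j\in\mathbb R^n$ with covariances $\sigma_j^2\mathbf I$, and $\widehat S_{jl}=W_j^\top W_l/n$. By (1),
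$$u=\sum_jv_jW_j\sim\mathcal N(0,\omega^2\mathbf I).$$
If $\omega=0$, then $\widehat Sv=0$ and $\widehat\tau(\beta^*)=\bar\tau$, so coverage is certain. Assume $\omega>0$.

The vector $\tilde W_j=W_j-(v_j\sigma_j^2/\omega^2)u$ is independent of $u$. With $\xi=\|u\|_2^2/(n\omega^2)$,
$$(\widehat Sv)_j=v_j\sigma_j^2\xi+\tilde W_j^\top u/n. \tag{8}$$

Each of the following four events fails with probability at most $\alpha/4$.

1. $\xi\le\bar\xi$. This holds because $n\xi\sim\chi^2_n$.
2. $\sigma_j^2\le R_j/\chi^2_{n-\nu}(\alpha')$ for all $j$. Given the other units, $R_j/\sigma_j^2$ is noncentral chi-squared with at least $n-\nu$ degrees of freedom. The case $\sigma_j=0$ is trivial. Apply a union bound.
3. $|\tilde W_j^\top u|\le z_{\alpha'/2}\,\omega\|\tilde W_j\|_2$ for all $j$. This follows from independence and a union bound.
4. $|\widehat\tau(\beta^*)-\bar\tau|\le z_{\alpha/8}\,\omega\sqrt{1/T_0+1/T_1}$. The difference is the post-treatment mean of $v^\top\varepsilon_t$ minus its pre-treatment mean.

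On the first two events, $\widehat d_j\ge\sigma_j^2\max\{1,\xi\}$. Since $\sum_{j\ge1}\beta_j^{*2}\le1$, this gives $\widehat\omega\ge\omega$. Since $|v_j|\sigma_j\le\omega$, we also have
$$\|\tilde W_j\|_2\le\|W_j\|_2+\sigma_j\sqrt{n\xi}\le\sqrt n\,\big(\widehat S_{jj}^{1/2}+\widehat d_j^{1/2}\big).$$
On the third event, the last term of (8) is thus at most $\rho_j$ in absolute value. Since $0\le\sigma_j^2\xi\le\widehat d_j$, we conclude that $\beta^*\in\widehat\Omega$. The fourth event then gives $\bar\tau\in\mathrm{CI}_\alpha$. ∎

### A.7 Proof of Theorem 5

(a) Gaussian and chi-squared tail bounds, with a union bound, show that with probability at least $1-1/N$,
$$\|\widehat S-S\|_{\max}\le C\bar s\sqrt{\frac{\log N}{T_0}},\qquad|\widehat\mu_Y-\mu_Y|+\|\widehat\mu-\mu\|_\infty\le C\sqrt{\frac{\bar s\log N}{T_*}}. \tag{9}$$
Here and below, $C$ depends only on $\alpha$ and may change between uses.

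For $T_0\ge C\log N$, we have $\chi^2_{n-\nu}(\alpha')\ge n/4$ and $\bar\xi\le C$. Also $R_j\le n\widehat S_{jj}$. On (9), it follows that
$$\widehat d_j\le C\bar s,\qquad\rho_j\le C\bar s\sqrt{\log N/T_0},\qquad\delta\le C\sqrt{\bar s/T_*}.$$
Apply (4) with $(Q,g,u,d)=(\widehat\Sigma,\widehat\gamma,\widehat\mu,\widehat d)$, and use
$$\operatorname{osc}(\widehat\mu-\widehat\Sigma q)\le\operatorname{osc}(\mu-\Sigma q)+2\|\widehat\mu-\mu\|_\infty+2\|\widehat S-S\|_{\max}\|q\|_1 .$$

(b) Let $\Lambda$ have rows $\ell_j^\top$, $j\ge1$, and take $q=\Lambda(\Lambda^\top\Lambda)^{-1}f$. Then $\|q\|_\infty=O(1/N)$ and $\|q\|_1=O(1)$. Since $\mu=\Lambda f$, we have $(\mu-\Sigma q)_j=-\sigma_j^2q_j$. Substitute into (a).

(c) Eventually $n\ge2N$, so $\nu=N$ and $R_j/\bar d_j\sim\chi^2_{n-N}$. With probability tending to one,
$$\widehat d_j\le\bar d_j+O(\sqrt{\log N/T_0})\quad\text{uniformly in }j .$$
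Together with (9), this shows that every $\beta\in\widehat\Omega$ satisfies (7) with $\rho_N=O(\sqrt{\log N/T_0})=o(1/N)$. By the outer bound in Section A.5, $N|\tau(\widehat\Omega)|\le|J|+o(1)$ on these events. Finally, $\delta$ and $\sup_{\beta\in\Delta^N}|\widehat\tau(\beta)-\tau(\beta)|$ are both $o_p(1/N)$. ∎

### A.8 Proof of Theorem 6

The two lower bounds are deterministic numbers. It suffices to prove each separately and then use the larger.

**The identification term.** Fix $\beta\in\Omega_C$, and let $E$ be its diagonal matrix from Section A.3. Draw shocks from $\mathcal N(0,E)$. Independently, draw Gaussian signals with covariance $S-E$, mean zero before treatment, and mean $(\mu^\top\beta,\mu^\top)^\top$ after it. Take all draws independent over time, use intercepts $m$, and give the treatment the constant effect $\tau(\beta)$.

Since $v^\top L_t=0$, this model belongs to $\mathcal P$. Its observed data have law $P_N$. Hence $\mathrm{CI}$ covers each point of $I_C$ with $P_N$-probability at least $1-\alpha$.

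The set $I_C$ is compact by Proposition 2(a). So $\mathrm{CI}$ covers both of its extreme points with probability at least $1-2\alpha$. By Theorem 3, these points are $(|J|+o(1))/N$ apart.

**The sampling term.** Since $\ell_0\in\operatorname{ri}H$, there is a $k$ such that $k$ independent loadings contain $\ell_0$ in their convex hull with probability at least $1/2$. Split the controls into consecutive groups of size $k$. By the strong law, for large $N$ at least $N/(3k)$ groups have this property. Call them good.

Let $\underline\sigma^2>0$ be a lower bound on the controls' shock variances, and set
$$\epsilon^2=\frac{\underline\sigma^2\log N}{2kT_*}.$$

For each good group $g$, construct a model $P_g$ from $P_N$ as follows. Use weights supported on $g$ that reproduce $\ell_0$. After treatment, add $\epsilon$ to the signals of unit $0$ and of all units in $g$, and lower the effect by $\epsilon$. If $T_0<T_1$, also lower the intercepts of the units in $g$ by $\epsilon$.

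Then $P_g\in\mathcal P$, with effect $\bar\tau-\epsilon$. Its observed data differ from those under $P_N$ only by a shift of size $\epsilon$, in $k$ units, during $T_*$ periods.

Conditionally on the factors, the likelihood ratios $dP_g/dP_N$ are independent across good groups. Each has mean one and second moment at most
$$\exp(kT_*\epsilon^2/\underline\sigma^2)=\sqrt N .$$
The uniform mixture of the $P_g$ therefore has conditional chi-squared divergence at most $3k/\sqrt N$ from $P_N$. Its total variation distance from $P_N$ is at most $\tfrac12\sqrt{3k}\,N^{-1/4}$, and marginalizing over the factors cannot increase this distance.

Thus, under $P_N$, the interval covers $\bar\tau-\epsilon$ with probability at least $1-\alpha-o(1)$. It covers $\bar\tau$ with probability at least $1-\alpha$. Its length is therefore at least $\epsilon$ with probability at least $1-2\alpha-o(1)$. This proves the theorem with $c=\underline\sigma/\sqrt{2k}$. ∎
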